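\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\scrC}{\mathcal C}
\newcommand{\cvgd}{\stackrel{d}{\to}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Law of Motion in Random Sorting Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

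\begin{abstract}
We show that the position of a particle in a uniformly random $n$-element sorting network is determined by the time that it spends next to particles it has yet to overtake. This holds for all particles at all times, with an error of order $n^{-1/2}\log n$ on the global scale. The exponent $1/2$ is optimal.

We use this law to find an exact two-point formula for the asymptotic speeds $S(x)$ in the local limit:
\[
\prob\big(S(0)>v>S(1)\big)=\pi^{-2}\sqrt{\pi^2-v^2}.
\]
In particular, neighbouring speeds are negatively correlated, and their mean distance is $\pi$.

Both results come from a hook formula for the distribution of the contact time of any one particle. This formula holds for random reduced words of every vexillary permutation.
\end{abstract}

\noindent\textit{Keywords:} Random sorting network; reduced word; local limit; speed process; Young tableau; chain polytope

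\section{Introduction}

Place particles $1,\dots,n$ at positions $1,\dots,n$, which we picture as running from bottom to top. A \textbf{sorting network} is a sequence of $N=\binom n2$ swaps of adjacent particles that reverses their order. Each pair of particles swaps exactly once. Stanley \cite{St84} counted sorting networks, and Edelman and Greene \cite{EG} matched them bijectively with standard Young tableaux of staircase shape.

Angel, Holroyd, Romik and Vir\'ag \cite{AHRV} introduced uniformly random sorting networks and conjectured that their particles follow sine curves. Angel, Dauvergne, Holroyd and Vir\'ag \cite{ADHV}, and independently Gorin and Rahman \cite{GR}, constructed the local limit, a swap process on $\Z$. Dauvergne and Vir\'ag \cite{DV} showed that every particle in this limit has an asymptotic speed. Dauvergne \cite{D} then proved that each speed has the arcsine distribution on $[-\pi,\pi]$, and established the sine curve conjecture.

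These theorems leave open how the motion of a particle is related to its neighbours. For instance, rotating a suitable cloud of independent points in the plane gives a sorting network with the same limiting trajectories and the same speed distribution, in which nearby particles have independent speeds. It is natural to ask whether speeds are also independent in the uniform model. The Edelman--Greene bijection is awkward for this purpose, since it records where swaps occur and not which particles take part in them.

In this paper we find a statistic that follows one particle through the whole network and whose distribution can be computed exactly. It leads to a law of motion for individual particles, and shows that the speeds are not independent.

\subsection{The law of motion}

We work in continuous time. Take a uniformly random sorting network, and perform its swaps at the order statistics of $N$ independent uniform points of $[0,1]$. Let $\sig(k,t)$ be the position of particle $k$ at time $t$. We extend this to all $t\in\R$ by the rule $\sig(k,t+1)=n+1-\sig(k,t)$. Define the \textbf{scaled position} and the \textbf{angle} of particle $k$ by
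\[
X_k(t)=\frac{2\sig(k,t)}{n+1}-1,\qquad \Theta_k(t)=\frac1\pi\arccos X_k(t).
\]
The \textbf{contact times} of particle $k$ after time $t$ are
\begin{align*}
A_k(t)&=\Leb\{s\in[t,t+1]:\text{the particle just above $k$ at time $s$ was above $k$ at time $t$}\},\\
B_k(t)&=\Leb\{s\in[t,t+1]:\text{the particle just below $k$ at time $s$ was below $k$ at time $t$}\}.
\end{align*}
Times when the relevant neighbour does not exist are not counted. Thus $A_k(t)$ is the time that $k$ spends waiting directly below a particle that it has still to overtake.

\begin{maintheorem}\label{T:motion}
For every $d>0$ there is a constant $C$ such that for all $n\ge2$, with probability at least $1-n^{-d}$,
\[
|A_k(t)-\Theta_k(t)|+|B_k(t)-(1-\Theta_k(t))|\le C\,\frac{\log n}{\sqrt n}
\qquad\text{for all $k$ and all $t\in\R$.}
\]
Moreover, for every $\delta>0$ there is a $c>0$ such that $\Var A_k(0)\ge c/n$ for all large $n$ and all $k\in[\delta n,(1-\delta)n]$.
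\end{maintheorem}

The second statement shows that the exponent $1/2$ cannot be improved. Note that the trajectory of particle $k$ remains random in the limit, as it may follow any sine curve from $X_k(0)$ to $-X_k(0)$. Its contact time is nevertheless the same along all of these curves.

Theorem \ref{T:motion} can be read as a collision rule. As long as $k$ is not at the top, $A_k$ decreases at unit rate between swaps. It does not jump when $k$ swaps upwards. When $k$ swaps downwards, $A_k$ increases by the time that its partner will spend just above it during the next unit of time. So in the angular coordinate, a particle moves up at unit speed and is set back at each downward swap by the length of the ensuing contact. The errors in this description do not accumulate.

\subsection{Speeds in the local limit}

Let $U(x,t)$ be the position at time $t$ of the particle that starts at $x\in\Z$ in the local limit, and let $S(x)=\lim_{t\to\infty}U(x,t)/t$ be its \textbf{speed}. Precise definitions are recalled in Section \ref{S:prelim}.

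\begin{maintheorem}\label{T:speeds}
Almost surely,
\begin{equation}\label{E:sign}
\E\big[\sgn(S(0)-S(-1))+\sgn(S(0)-S(1))\,\big|\,S(0)\big]=\frac2\pi\,S(0).
\end{equation}
For every $v\in[-\pi,\pi]$,
\begin{equation}\label{E:level}
\prob\big(S(0)>v>S(1)\big)=\prob\big(S(1)>v>S(0)\big)=\frac{\sqrt{\pi^2-v^2}}{\pi^2}.
\end{equation}
In particular, $\E|S(0)-S(1)|=\pi$, and the covariance of $S(0)$ and $S(1)$ is strictly negative.
\end{maintheorem}

For example, two neighbours travel in opposite directions with probability $2/\pi$. Formula \eqref{E:level} gives the distributions of the maximum and the minimum of two neighbouring speeds. It also shows that fast particles repel each other. If $v$ is chosen so that $\prob(S(0)>v)=s$, then
\[
\prob\big(S(0)>v\text{ and }S(1)>v\big)=s-\frac{\sin\pi s}{\pi}.
\]
This is of order $s^3$ for small $s$, whereas independent speeds would give $s^2$.

The same effect is visible in the intermediate permutations of a finite network. The following statistic is not determined by the weak limit of the permutation matrices found in \cite{D}.

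\begin{corollary}\label{C:tv}
For every $t\in[0,1]$,
\[
\frac1{n^2}\sum_{k=1}^{n-1}|\sig(k+1,t)-\sig(k,t)|\to\frac\pi8\sin\pi t\qquad\text{in probability as $n\to\infty$.}
\]
\end{corollary}

\subsection{Contact times and Young diagrams}

We deduce these results from an exact formula, which holds for a larger class of permutations. For an ordering $w$ of the particles, let $D(w)$ be the set of pairs $(a,b)$ such that $a<b$ and $a$ lies above $b$ in $w$. We view $D(w)$ as a set of cells in a matrix, with $a$ as the row index. The permutation $w$ is \textbf{vexillary of shape $\la$} if the rows and columns can be reordered so that $D(w)$ becomes the Young diagram $\la$. The reverse permutation is vexillary of shape $(n-1,\dots,1)$, and particle $p$ corresponds to row $p$.

Call a pair $(a,b)\in D(w)$ \textbf{available} when $b$ is directly above $a$. A \textbf{reduced word} for $w$ is obtained by starting from the identity and swapping available pairs until $w$ is reached. This always takes $\ell=|D(w)|$ steps. Choose a reduced word uniformly, and perform its swaps at the order statistics of $\ell$ independent uniform points of $[0,1]$. Let $A_a$ be the total time in $[0,1]$ during which a pair of the form $(a,b)$ is available. For the reverse permutation this is $A_a(0)$.

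Write $H_\la$ for the product of the hook lengths of $\la$. Recall that $\nu/\la$ is a \textbf{horizontal strip} if $\nu_1\ge\la_1\ge\nu_2\ge\la_2\ge\cdots$.

\begin{maintheorem}\label{T:exact}
Let $w$ be vexillary of shape $\la$, and let particle $a$ correspond to row $p$ of $\la$. Then for every $\beta\in\R$,
\[
\E e^{\beta(1-A_a)}=\sum_\nu\beta^{|\nu|-|\la|}\frac{H_\la}{H_\nu},
\]
where the sum is over all $\nu$ such that $\nu/\la$ is a horizontal strip contained in the first $p$ rows.
\end{maintheorem}

\subsection*{Overview}

Section \ref{S:prelim} collects the known results that we use. In Section \ref{S:polytope} we show that $A_a$ is distributed as a row sum of a uniform point in the chain polytope of $\la$. The proof bounds the dimension of a space of polynomials from below using reduced words, and from above using lattice points of the polytope. In Section \ref{S:hooks} we compute the distribution of this row sum and prove Theorems \ref{T:exact} and \ref{T:motion}. In Section \ref{S:local} we pass to the local limit and prove Theorem \ref{T:speeds} and Corollary \ref{C:tv}.

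\medskip

\noindent\textbf{Remark.}\quad The closest earlier results concern the oriented swap process \cite{AHR}, a different measure on sorting networks that projects to exclusion processes. The joint law of speeds in the corresponding process on $\Z$ was studied by Amir, Angel and Valk\'o \cite{AAV}. An identity between its last swap times and last passage times was conjectured by Bisi, Cunden, Gibbons and Romik \cite{BCGR}, and proved by Zhang \cite{Z} following work of Bufetov, Gorin and Romik \cite{BGR}. Proposition \ref{P:polytope} is an identity of a similar kind.

The spaces in Section \ref{S:polytope} are graded pieces of coordinate rings of the diagram varieties of Liu \cite{L}; see Pawlowski \cite{P} for the relation of these varieties to reduced words. The numbers $\mu_i$ in Section \ref{S:hooks} form Kerov's transition measure \cite{K}. The variance formula \eqref{E:var} is the one found by Marciniak and \'Sniady \cite{MS} for the threshold of Schensted insertion into a random tableau.

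Simulations in \cite{AHRV} suggest that particles stay within about $\sqrt n$ positions of their sine curves. We do not prove this. Theorem \ref{T:motion} holds at that scale, but it compares positions with contact times and not with sine curves. We also do not determine the full joint distribution of $S(0)$ and $S(1)$.

\section{Tableaux, Polytopes and Limits of Sorting Networks}\label{S:prelim}

\paragraph{The hook formula.}
A Young diagram $\la$ with $\ell$ cells has $\ell!/H_\la$ standard tableaux. We use two standard forms of the hook formula. Let $e_m(t)=t^m/m!$ for $m\ge0$, and let $e_m=0$ for $m<0$. If $\nu$ has at most $K$ rows and $y_i=\nu_i+K-i$, then
\begin{equation}\label{E:hook}
\frac{t^{|\nu|}}{H_\nu}=\det\big[e_{\nu_i-i+j}(t)\big]_{i,j=1}^K,
\qquad
\frac1{H_\nu}=\frac{\prod_{i<j}(y_i-y_j)}{\prod_iy_i!}.
\end{equation}

\begin{theorem}[\cite{St84}]\label{T:stanley}
A vexillary permutation of shape $\la$ has exactly $\ell!/H_\la$ reduced words, where $\ell=|\la|$.
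\end{theorem}

\paragraph{The chain polytope.}
Order the cells $(i,j)$ of $\la$ coordinatewise. The \textbf{chain polytope} $\scrC_\la$ is the set of arrays $x\in[0,\infty)^\la$ whose sum along every chain of cells is at most $1$. The \textbf{order polytope} is the set of order-preserving functions $T:\la\to[0,1]$. We set $T=1$ outside $\la$.

\begin{theorem}[\cite{St86}]\label{T:transfer}
The map given by
\[
x(i,j)=\min\{T(i+1,j),T(i,j+1)\}-T(i,j)
\]
is a volume-preserving bijection from the order polytope to $\scrC_\la$. Both polytopes have volume $1/H_\la$.
\end{theorem}

A point $T$ of the order polytope describes a growing diagram $\la(s)=\{c\in\la:T(c)\le s\}$. The coordinate $x(i,j)$ is the length of time during which $(i,j)$ is a removable corner of this diagram. Hence
\begin{equation}\label{E:rowsum}
1-\sum_jx(p,j)=\Leb\{s\in[0,1]:\la_p(s)=\la_{p+1}(s)\}.
\end{equation}

\paragraph{Symmetries.}
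If the first swap of a sorting network is between positions $j$ and $j+1$, we may delete it and append a swap between positions $n-j$ and $n-j+1$. This is a bijection on sorting networks \cite{AHRV}. Independent uniform times are invariant under translation modulo $1$, so our process is \textbf{stationary}: for every fixed $s$, if particles are relabelled by their positions at time $s$, then $\sig(\cdot,s+\cdot)$ has the same law as $\sig$. The law is also invariant under reflecting positions and labels by $j\mapsto n+1-j$. This reflection exchanges $A$ with $B$, and $\Theta$ with $1-\Theta$.

\paragraph{Local and global limits.}
The next two theorems are usually stated with equally spaced swaps. By the law of large numbers, our random swap times change neither limit.

\begin{theorem}[\cite{ADHV,GR,DV}]\label{T:local}
There is a swap process $U$ on $\Z$ such that if $k_n/n\to(1+u)/2$ with $u\in(-1,1)$, then
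\[
\big(\sig(k_n+x,2t/n)-k_n\big)_{x\in\Z,\,t\ge0}\cvgd\big(U(x,t\sqrt{1-u^2})\big)_{x\in\Z,\,t\ge0},
\]
in the product of the Skorokhod topologies. It has the following properties.
\begin{enumerate}[nosep,label=(\roman*)]
\item The processes $U(x,t)$ and $-U(-x,t)$ have the same law. At any fixed time there is almost surely no swap.
\item The path $U(0,\cdot)$ has stationary increments, and the expected number of its jumps in $[0,t]$ is $8t/\pi$. Hence $U(x,t)/t$ converges to a limit $S(x)$, almost surely and in $L^1$.
\item The sequence $(S(x))_{x\in\Z}$ is stationary and ergodic.
\end{enumerate}
\end{theorem}

The \textbf{Archimedean measure} on the unit disk has density $(2\pi)^{-1}(1-|z|^2)^{-1/2}$. Define
\[
Z_k(t)=X_k(t)+iX_k(t+1/2),\qquad Z_k=Z_k(0).
\]
From now on, $I$ denotes a uniform element of $\{1,\dots,n\}$ that is independent of the network.

\begin{theorem}[{\cite[Theorems 1, 5 and 7]{D}}]\label{T:arch}
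As $n\to\infty$,
\begin{equation}\label{E:sine}
\max_k\sup_t\big|Z_k(t)-e^{-i\pi t}Z_k\big|\to0\qquad\text{in probability,}
\end{equation}
and $Z_I$ converges in distribution to the Archimedean measure. The speed $S(0)$ has density $\pi^{-1}(\pi^2-v^2)^{-1/2}$ on $(-\pi,\pi)$.
\end{theorem}

\section{Contact Times and the Chain Polytope}\label{S:polytope}

Throughout this section $w,\la,a$ and $p$ are as in Theorem \ref{T:exact}, and $\ell=|\la|$. Our goal is the following identity.

\begin{prop}\label{P:polytope}
The contact time $A_a$ has the same distribution as $\sum_jx(p,j)$, where $x$ is uniform in $\scrC_\la$.
\end{prop}

A \textbf{state} is an ordering $\tau$ of the particles that occurs along some reduced word for $w$. Let $D_\tau\subset D(w)$ be the set of pairs that have not yet swapped in state $\tau$. Let $M^\tau$ be the $n\times n$ matrix with an indeterminate $m_e$ in each cell $e\in D_\tau$, and zeros elsewhere.

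Define $V^\tau_k$ to be the real span of all products of $k$ minors of $M^\tau$. Minors of all sizes are allowed, including the empty minor $1$. Every minor is homogeneous in the variables of row $a$, so $V^\tau_k$ is the direct sum of its subspaces $V^\tau_{k,r}$ of degree $r$ in these variables. When $\tau$ is the identity we omit the superscript.

Set $\epsilon(\tau)=1$ if a pair in row $a$ is available in state $\tau$, and $\epsilon(\tau)=0$ otherwise. We write a reduced word as its sequence of states $\omega=(\tau_0,\dots,\tau_\ell)$.

\begin{lemma}\label{L:lower}
There are integers $c(\omega)\in[0,\ell]$ such that for all $k$ and $r$,
\[
\dim V_{k,r}\ge\sum_\omega\#\Big\{(k_0,\dots,k_\ell)\in\Z_{\ge0}^{\ell+1}:\ \sum_ik_i=k-\ell,\ \ \sum_ik_i\,\epsilon(\tau_i)=r-c(\omega)\Big\}.
\]
\end{lemma}

\begin{proof}
Fix a state $\tau\ne w$, and let $E$ be its set of available pairs. We first claim that for every $E'\subset E$, the monomial $\prod_{e\in E'}m_e$ is a minor of $M^\tau$, up to sign. To see this, list the rows and columns of $M^\tau$ in the order of the current positions of the particles. The matrix is then strictly upper triangular, and the cells of $E$ lie directly above the diagonal. So the submatrix formed by the rows and columns of the cells of $E'$ is triangular, with diagonal entries $m_e$, $e\in E'$. This proves the claim.

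Let $q=\prod_{e\in E}m_e$. At most one available pair lies in row $a$, so $q$ has degree $\epsilon(\tau)$ in that row. For $e\in E$, let $\epsilon_e\in\{0,1\}$ be the degree of $q/m_e$ in row $a$, and let $\tau e$ be the state reached by swapping $e$. Setting $m_e=0$ maps $V^\tau_{k,r}$ onto $V^{\tau e}_{k,r}$. Together these maps give a linear map
\[
\rho:V^\tau_{k,r}\to\bigoplus_{e\in E}V^{\tau e}_{k,r}.
\]
By the claim, $qV^\tau_{k-1,r-\epsilon(\tau)}$ is a subspace of $V^\tau_{k,r}$, and it lies in the kernel of $\rho$.

For each $e\in E$, the space $(q/m_e)V^\tau_{k-1,r-\epsilon_e}$ is also a subspace of $V^\tau_{k,r}$. Its image under $\rho$ is zero in every summand except the one indexed by $e$, where it equals $(q/m_e)V^{\tau e}_{k-1,r-\epsilon_e}$. Multiplication by a monomial is injective. Adding the dimensions of the kernel and the image, we get
\begin{equation}\label{E:dimrec}
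\dim V^\tau_{k,r}\ge\dim V^\tau_{k-1,r-\epsilon(\tau)}+\sum_{e\in E}\dim V^{\tau e}_{k-1,r-\epsilon_e}.
\end{equation}
Here spaces with a negative index are zero.

Let $G_\tau(z,y)=\sum_{k,r}\dim V^\tau_{k,r}\,z^ky^r$. Then \eqref{E:dimrec} implies the coefficientwise inequality
\[
G_\tau\ge\frac{z}{1-zy^{\epsilon(\tau)}}\sum_{e\in E}y^{\epsilon_e}G_{\tau e}.
\]
In the final state we have $G_w=1/(1-z)$ and $\epsilon(w)=0$. Iterating $\ell$ times gives
\[
G_{\tau_0}\ge\sum_\omega z^\ell y^{c(\omega)}\prod_{i=0}^\ell\frac1{1-zy^{\epsilon(\tau_i)}},
\]
where $c(\omega)$ is the sum of the exponents $\epsilon_e$ along $\omega$. Comparing the coefficients of $z^ky^r$ proves the lemma.
\end{proof}

The upper bound uses only that minors are affine along matrices of rank one.

\begin{lemma}\label{L:upper}
The dimension of $V_{k,r}$ is at most the number of integer points of $k\scrC_\la$ whose entries in row $p$ sum to $r$.
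\end{lemma}

\begin{proof}
Reordering rows and columns changes minors only by signs, so we may assume that $M$ is supported on $\la$. For an array $\alpha\in\Z_{\ge0}^\la$, write $m^\alpha$ for the corresponding monomial, and call $\sum_{i,j}ij\,\alpha(i,j)$ its \textbf{weight}. Fix a total order on arrays that refines the order by weight. The \textbf{leading array} of a nonzero polynomial $f$ is the least $\alpha$ such that $m^\alpha$ appears in $f$.

By Gaussian elimination, $\dim V_{k,r}$ equals the number of distinct leading arrays of elements of $V_{k,r}$. Each of these has sum $r$ in row $p$. So it suffices to show that the leading array $\alpha$ of any nonzero $f\in V_k$ lies in $k\scrC_\la$.

Suppose not. Then there is an integer array $\gamma_0$, supported on a chain and with total sum $k+1$, such that $0\le\gamma_0\le\alpha$ entrywise. Let $(i_0,j_0)$ be the largest cell in its support. The rectangle $R=[1,i_0]\times[1,j_0]$ is contained in $\la$.

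Let $\Gamma$ be the set of nonnegative integer arrays with the same row and column sums as $\gamma_0$. All of these are supported in $R$. We claim that $\gamma_0$ is the unique array of largest weight in $\Gamma$. Indeed, if an array is positive at $(i,j')$ and at $(i',j)$, where $i<i'$ and $j<j'$, then moving one unit from these cells to $(i,j)$ and $(i',j')$ increases its weight. So an array of largest weight is supported on a chain, and such an array is determined by its row and column sums.

Now let $(s_it_j)$ be a matrix of rank at most one that is supported in $R$. Every minor of $M$ is an affine function along this direction. Therefore $f$ has degree at most $k$ along it, which means that
\[
\Big(\sum_{(i,j)\in R}s_it_j\frac{\partial}{\partial m_{ij}}\Big)^{k+1}f=0.
\]
This is an identity of polynomials in $s$ and $t$. Take the coefficient of the monomial in $s,t$ whose exponents are the row and column sums of $\gamma_0$. In multi-index notation, we get
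\[
\sum_{\gamma\in\Gamma}\frac{\partial^\gamma f}{\gamma!}=0.
\]
The coefficient of $m^{\alpha-\gamma_0}$ on the left is a combination, with positive multipliers, of the coefficients of $m^{\alpha-\gamma_0+\gamma}$ in $f$. For $\gamma\ne\gamma_0$, the array $\alpha-\gamma_0+\gamma$ has smaller weight than $\alpha$, so it does not appear in $f$. Hence $m^\alpha$ does not appear in $f$ either. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:polytope}.]
Let $\varphi\ge0$ be a bounded continuous function on $\R$. Multiply the bounds in Lemmas \ref{L:lower} and \ref{L:upper} by $k^{-\ell}\varphi(r/k)$, sum over $r$, and let $k\to\infty$.

In the lower bound there are $(1+o(1))k^\ell/\ell!$ choices of $(k_0,\dots,k_\ell)$ for each $\omega$. For a uniform choice, $(k_0,\dots,k_\ell)/k$ converges in distribution to the spacings $(s_0,\dots,s_\ell)$ of $\ell$ independent uniform points of $[0,1]$. These spacings are the times spent in the states $\tau_0,\dots,\tau_\ell$, and $A_a=\sum_is_i\epsilon(\tau_i)$. By Theorem \ref{T:stanley}, the lower bound therefore converges to $\E\varphi(A_a)/H_\la$.

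The upper bound is a Riemann sum over $\scrC_\la$. By Theorem \ref{T:transfer}, it converges to $\E\varphi(\sum_jx(p,j))/H_\la$. Thus
\[
\E\varphi(A_a)\le\E\varphi\Big(\sum_jx(p,j)\Big).
\]
Applying this also to $\sup\varphi-\varphi$ shows that equality holds.
\end{proof}

\section{The Distribution of Contact Times}\label{S:hooks}

\subsection{The hook formula for contact times}

\begin{proof}[Proof of Theorem \ref{T:exact}.]
For a diagram $\kappa\subset\la$ and $t\ge0$, define
\[
F_\kappa(t)=\int\exp\Big(\beta\Leb\{s\in[0,t]:\kappa_p(s)=\kappa_{p+1}(s)\}\Big)\,dT.
\]
The integral is over order-preserving functions $T:\kappa\to[0,t]$, and $\kappa(s)$ is the associated growing diagram. In particular, $F_\emptyset(t)=e^{\beta t}$. By Proposition \ref{P:polytope} and \eqref{E:rowsum},
\[
\E e^{\beta(1-A_a)}=H_\la F_\la(1).
\]
Decomposing according to the last cell to be added, we find that
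\begin{equation}\label{E:ode}
F_\kappa'=\beta\,\ind(\kappa_p=\kappa_{p+1})F_\kappa+\sum_{c}F_{\kappa\setminus c},
\qquad F_\kappa(0)=\ind(\kappa=\emptyset),
\end{equation}
where $c$ ranges over the removable corners of $\kappa$. This linear system has a unique solution, which we now write as a determinant.

For $m\in\Z$, let $b_m=\sum_{l\ge0}\beta^le_{m+l}$. Then
\[
e_m'=e_{m-1},\qquad b_m'=b_{m-1},\qquad b_m-e_m=\beta b_{m+1}.
\]
Fix $K$ larger than both $p$ and the number of rows of $\la$. Let $P_\kappa(t)$ be the determinant of the $K\times K$ matrix whose $(i,j)$ entry is $b_{\kappa_i-i+j}(t)$ for $i\le p$, and $e_{\kappa_i-i+j}(t)$ for $i>p$.

For $i=p,p-1,\dots,2$ in turn, subtract $\beta^{\kappa_{i-1}-\kappa_i+1}$ times row $i-1$ from row $i$. This truncates the series in row $i$ to the terms with $l\le\kappa_{i-1}-\kappa_i$. Expanding by multilinearity and using \eqref{E:hook} gives
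\begin{equation}\label{E:strips}
P_\kappa(t)=\sum_\nu\beta^{|\nu|-|\kappa|}\frac{t^{|\nu|}}{H_\nu},
\end{equation}
where $\nu/\kappa$ ranges over the horizontal strips in the first $p$ rows. In particular, $P_\kappa(0)=\ind(\kappa=\emptyset)$.

Next, differentiate the original determinant one row at a time. Differentiating row $i$ replaces $\kappa_i$ by $\kappa_i-1$. If $\kappa_i>\kappa_{i+1}$, the result is $P_{\kappa\setminus c}$, where $c$ is the corner in row $i$. If $\kappa_i=\kappa_{i+1}$, there are three cases.
\begin{enumerate}[nosep,label=(\roman*)]
\item If $i=K$, the differentiated row is zero.
\item If $i<K$ and $i\ne p$, the differentiated row equals row $i+1$.
\item If $i=p$, subtracting row $p+1$ from the differentiated row leaves $\beta$ times the original row $p$. The result is $\beta P_\kappa$.
\end{enumerate}
Thus $P$ solves \eqref{E:ode}, and so $P=F$. The theorem follows from \eqref{E:strips}.
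\end{proof}

\subsection{The staircase}

For the rest of the paper $w$ is the reverse permutation and $\la=(n-1,\dots,1,0)$. Constants in $O(\cdot)$ notation are absolute in this section. Define
\[
c_m=4^{-m}\binom{2m}m=\prod_{l=1}^m\frac{2l-1}{2l},\qquad\mu_i=c_{i-1}c_{n-i}\quad(1\le i\le n).
\]
By Stirling's formula,
\[
\mu_i=\frac1{\pi\sqrt{i(n+1-i)}}\Big(1+O\Big(\frac1i+\frac1{n+1-i}\Big)\Big).
\]
Comparing sums with integrals, we get that uniformly in $p$,
\begin{equation}\label{E:mu}
\sum_{i=1}^p\mu_i=1-\Theta_p(0)+O(n^{-1/2}),\qquad
\sum_{i=1}^n\frac{\mu_i}i=O(n^{-1/2}),\qquad
\sum_{i=1}^n\mu_i^2=O\Big(\frac{\log n}n\Big).
\end{equation}

A horizontal strip $\nu/\la$ in the first $p$ rows consists of $k\ge0$ cells in the first row, together with one cell in each row of a set $J\subset\{2,\dots,p\}$. We evaluate $H_\la/H_\nu$ using the second formula in \eqref{E:hook} with $K=n$. For $\la$ itself, $y_i=2(n-i)$. Adding a single cell in row $i$ therefore multiplies $1/H_\la$ by $\mu_i$, and adding $k$ cells in the first row multiplies it by
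\[
w_k=\frac{(2n-2)!}{(2n-2+k)!}\prod_{j=1}^{n-1}\frac{2j+k}{2j}.
\]
When several rows change, we must correct the factors $y_i-y_j$ in which both terms have moved. This gives
\begin{equation}\label{E:ratio}
\frac{H_\la}{H_\nu}=w_k\prod_{i\in J}\mu_{i,k}\prod_{\substack{i,j\in J\\i<j}}\frac{4(j-i)^2}{4(j-i)^2-1},
\qquad\text{where}\quad
\mu_{i,k}=\mu_i\,\frac{2i-2}{2i-3}\cdot\frac{2i-3+k}{2i-2+k}.
\end{equation}
We record that $\mu_i\le\mu_{i,k}\le\mu_i(1+1/(2i-3))$, and that
\begin{equation}\label{E:w}
w_0=1,\qquad w_1=\mu_1,\qquad w_{k+2}=\frac{w_k}{(k+2)(2n-1+k)}.
\end{equation}

\begin{prop}\label{P:mgf}
There is a constant $C$ such that for all $n\ge2$, all $p\le n$ and all $\beta\in\R$,
\[
\E\exp\big(\beta(\Theta_p(0)-A_p(0))\big)\le\exp\Big(\frac{C|\beta|}{\sqrt n}+\frac{C\beta^2\log n}n\Big).
\]
\end{prop}

\begin{proof}
By Cauchy's determinant formula, the last product in the expression for $H_\la/H_\nu$ equals $\det[1/(1+2(j-i))]_{i,j\in J}$. Summing \eqref{E:ratio} over $J$ is therefore an expansion in principal minors, and Theorem \ref{T:exact} becomes
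\[
\E e^{\beta(1-A_p(0))}=\sum_{k\ge0}\beta^kw_k\det\Big[\ind(i=j)+\frac{\beta\mu_{i,k}}{1+2(j-i)}\Big]_{i,j=2}^p.
\]
Since $\sum_{l\in\Z}(1+2l)^{-2}=\pi^2/4$, the squared length of row $i$ of this matrix is at most
\[
1+2\beta\mu_{i,k}+\frac{\pi^2}4\beta^2\mu_{i,k}^2\le\exp\Big(2\beta\mu_{i,k}+\frac{\pi^2}4\beta^2\mu_{i,k}^2\Big).
\]
By Hadamard's inequality and \eqref{E:mu}, the absolute value of the determinant is at most
\[
\exp\Big(\beta(1-\Theta_p(0))+O\Big(\frac{|\beta|}{\sqrt n}\Big)+O\Big(\frac{\beta^2\log n}n\Big)\Big),
\]
uniformly in $k$. Finally, \eqref{E:w} gives $w_{k+2}\le w_k/(n(k+2))$, so
\[
\sum_{k\ge0}|\beta|^kw_k\le(1+|\beta|\mu_1)e^{\beta^2/(2n)}.
\]
As $\mu_1=O(n^{-1/2})$, this completes the proof.
\end{proof}

\begin{prop}\label{P:var}
For every $p\le n$,
\begin{equation}\label{E:var}
\Var A_p(0)=\sum_{i\le p<j}\frac{\mu_i\mu_j}{1+2(j-i)}.
\end{equation}
\end{prop}

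\begin{proof}
Taking the coefficients of $\beta$ and $\beta^2$ in Theorem \ref{T:exact} and using \eqref{E:ratio}, we get
\[
\E(1-A_p(0))=\sum_{i\le p}\mu_i,\qquad
\E(1-A_p(0))^2=2w_2+\sum_{i,j\le p}\mu_i\mu_j\frac{4(j-i)^2}{4(j-i)^2-1}.
\]
The diagonal terms of the last sum are zero. Since $1/(1-d^2)$ is the average of $1/(1+d)$ and $1/(1-d)$, it follows that
\begin{equation}\label{E:var1}
\Var A_p(0)=2w_2-\sum_{i,j\le p}\frac{\mu_i\mu_j}{1+2(j-i)}.
\end{equation}
With $y_j=2(n-j)$, comparing residues shows that
\[
\sum_{j=1}^n\frac{\mu_j}{z-y_j}=\frac{\prod_{j=2}^n(z-y_j-1)}{\prod_{j=1}^n(z-y_j)}.
\]
Setting $z=y_i+1$ gives $\sum_{j=1}^n\mu_j/(1+2(j-i))=0$ for every $i\ge2$. So by \eqref{E:var1}, the two sides of \eqref{E:var} differ by a quantity that does not depend on $p$. Both sides vanish when $p=n$, because $A_n(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:motion}.]
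Apply Markov's inequality to Proposition \ref{P:mgf} with $\beta=\pm\sqrt n$. For an absolute constant $C_0$ and every $y>0$, this gives
\[
\prob\Big(|A_p(0)-\Theta_p(0)|>y\,\frac{\log n}{\sqrt n}\Big)\le n^{C_0-y}.
\]
By stationarity, the same bound holds at any fixed time $t$ for the particle that is then at position $p$. By reflection, it also holds for $B$. So if $y$ is large enough in terms of $d$, a union bound gives the desired estimate for all particles and all times in a grid in $[0,2]$ of mesh $n^{-\lceil d\rceil-10}$, with probability at least $1-n^{-d}/2$.

With probability at least $1-n^{-d}/2$, no interval of this grid contains two swaps. On that event, for every $t\in[0,2]$ there is an adjacent grid point at which all particles have the same positions as at time $t$. While the positions do not change, $\Theta_k$ is constant and $A_k$ and $B_k$ are $1$-Lipschitz. The estimate therefore extends to all $t\in[0,2]$, and to all $t\in\R$ by periodicity.

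For the last statement, Proposition \ref{P:var} gives
\[
\Var A_k(0)\ge\frac1{2n}\Big(\sum_{i\le k}\mu_i\Big)\Big(\sum_{j>k}\mu_j\Big).
\]
By \eqref{E:mu}, both sums are bounded away from zero when $k\in[\delta n,(1-\delta)n]$ and $n$ is large.
\end{proof}

\section{Speeds in the Local Limit}\label{S:local}

To apply Theorem \ref{T:motion} to the local limit, we need to know that the local speed of a particle agrees with the slope of its sine curve. Theorem \ref{T:arch} gives this agreement in distribution. We first upgrade it to agreement in probability, using strict convexity.

Let $u$ be uniform on $[-1,1]$ and independent of $U$, and define
\[
W_x=u+\frac i\pi\sqrt{1-u^2}\,S(x),\qquad x\in\Z.
\]
Since $S(x)$ has the arcsine distribution, each $W_x$ has the Archimedean distribution.

\begin{lemma}\label{L:joint}
For every fixed $K$, we have $(Z_I,Z_{I+1},\dots,Z_{I+K})\cvgd(W_0,W_1,\dots,W_K)$ as $n\to\infty$.
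\end{lemma}

Here and below we ignore the event $I+K>n$, whose probability tends to zero.

\begin{proof}
Fix $T>0$, let $h=2T/n$, and consider the average speeds
\[
\xi_j=\frac{\sig(I,(j+1)h)-\sig(I,jh)}T,\qquad j\ge0.
\]
We will show that for every $\eta>0$,
\begin{equation}\label{E:agree}
\lim_{T\to\infty}\limsup_{n\to\infty}\prob\big(|\xi_0-\pi X_I(1/2)|>2\eta\big)=0.
\end{equation}
This implies the lemma. Indeed, \eqref{E:agree} then holds with $I$ replaced by any of $I+1,\dots,I+K$. By Theorem \ref{T:local}, the average speeds of these particles over $[0,h]$ converge, jointly with $X_I(0)$, to the variables $\sqrt{1-u^2}\,S(x)$ as $n\to\infty$ and then $T\to\infty$.

Let $\Phi(x)=\sqrt{1+x^2}$. This function is strictly convex and $1$-Lipschitz. The number of swaps made by particle $I$ in $[0,h]$ has mean $2Nh/n$, which tends to $2T$. By Theorem \ref{T:local}, this number converges in distribution to a variable with mean $(8T/\pi)\E\sqrt{1-u^2}=2T$. It is therefore uniformly integrable in $n$, and hence so is $\xi_0$. Using the $L^1$ convergence in Theorem \ref{T:local}(ii), we obtain
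\begin{equation}\label{E:phi1}
\lim_{T\to\infty}\lim_{n\to\infty}\E\Phi(\xi_0)=\E\Phi(\pi\im W_0).
\end{equation}

Now fix a small $\delta>0$, let $m=\lfloor\delta/h\rfloor$, and let $\bar\xi$ be the average of $\xi_0,\dots,\xi_{m-1}$. Then
\[
\bar\xi=\frac{n+1}n\cdot\frac{X_I(mh)-X_I(0)}{mh}.
\]
By \eqref{E:sine}, there is an absolute constant $C$ such that with probability tending to one as $n\to\infty$,
\begin{equation}\label{E:slope}
|\bar\xi-\pi X_I(jh+1/2)|\le C\delta\qquad\text{for all }0\le j<m.
\end{equation}
Taking $j=0$ and using that $Z_I\cvgd W_0$, we get
\begin{equation}\label{E:phi2}
\liminf_{n\to\infty}\E\Phi(\bar\xi)\ge\E\Phi(\pi\im W_0)-C\delta.
\end{equation}

At any fixed time, the position of $I$ is uniform and independent of the network. So by stationarity, the law of the pair $(\xi_j,X_I(jh+1/2))$ does not depend on $j$. In particular,
\[
\E\Phi(\xi_0)-\E\Phi(\bar\xi)=\frac1m\sum_{j<m}\E\big[\Phi(\xi_j)-\Phi(\bar\xi)-\Phi'(\bar\xi)(\xi_j-\bar\xi)\big].
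\]
The expression in brackets is nonnegative. It is at least some $c(\eta)>0$ whenever $|\bar\xi|\le\pi+\eta$ and $|\xi_j-\bar\xi|\ge\eta$. If $C\delta\le\eta$, then both conditions follow from \eqref{E:slope} together with $|\xi_j-\pi X_I(jh+1/2)|>2\eta$. Combining this with \eqref{E:phi1} and \eqref{E:phi2} gives
\[
c(\eta)\limsup_{T\to\infty}\limsup_{n\to\infty}\prob\big(|\xi_0-\pi X_I(1/2)|>2\eta\big)\le C\delta.
\]
Letting $\delta\to0$ proves \eqref{E:agree}.
\end{proof}

We can now turn the law of motion into an integral equation along sine curves. We work with the difference $A-B$, since neighbours with equal speeds make no contribution to it in the limit.

\begin{proof}[Proof of Theorem \ref{T:speeds}.]
Let $q$ be a bounded measurable function such that
\[
q(S(0))=\prob\big(S(1)<S(0)\,\big|\,S(0)\big)-\prob\big(S(-1)>S(0)\,\big|\,S(0)\big).
\]
By the symmetry in Theorem \ref{T:local}(i), we may take $q$ to be odd. By stationarity of $S$, for every bounded measurable $g$ we have
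\begin{equation}\label{E:q}
\E\big[g(S(0))\,q(S(0))\big]=\E\big[\big(g(S(0))-g(S(1))\big)\ind(S(0)>S(1))\big].
\end{equation}
The main step is to show that $q(v)=v/\pi$ for almost every $v\in(-\pi,\pi)$.

Let $f$ be a bounded continuous function on the complex plane. Let $a(s)$ and $b(s)$ be the particles at positions $I$ and $I+1$ at time $s$. Summing over positions instead of particles in the definition of the contact times gives
\begin{equation}\label{E:sum}
\E\big[f(Z_I)(A_I(0)-B_I(0))\big]=\int_0^1\E\Big[\big(f(Z_{a(s)})-f(Z_{b(s)})\big)\ind\big(\re Z_{a(s)}<\re Z_{b(s)}\big)\Big]\,ds,
\end{equation}
where the expression on the right is taken to be zero when $I=n$.

Fix $s\in(0,1)$. By stationarity, Lemma \ref{L:joint} and \eqref{E:sine},
\[
(Z_{a(s)},Z_{b(s)})\cvgd(e^{i\pi s}W_0,e^{i\pi s}W_1).
\]
Moreover,
\[
\re(e^{i\pi s}W_1)-\re(e^{i\pi s}W_0)=\frac{\sin\pi s}\pi\sqrt{1-u^2}\,\big(S(0)-S(1)\big).
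\]
The function $(f(z)-f(z'))\ind(\re z<\re z')$ is continuous except where $\re z=\re z'$ and $z\ne z'$. By the last display, the limit avoids this set. So the integrand in \eqref{E:sum} converges to
\[
\E\Big[\big(f(e^{i\pi s}W_0)-f(e^{i\pi s}W_1)\big)\ind(S(0)>S(1))\Big]=\E\big[f(e^{i\pi s}W_0)\,q(S(0))\big].
\]
Here we have applied \eqref{E:q} conditionally on $u$.

Write $v(x+iy)=\pi y/\sqrt{1-x^2}$, so that $S(0)=v(W_0)$. The Archimedean measure is rotation invariant, so the last expectation equals $\E[f(W_0)\,q(v(e^{-i\pi s}W_0))]$. On the other hand, by Theorem \ref{T:motion}, the left side of \eqref{E:sum} converges to
\[
\E\Big[f(W_0)\Big(\frac2\pi\arccos(\re W_0)-1\Big)\Big].
\]
Since $f$ was arbitrary, we conclude that for almost every $z$ in the unit disk,
\[
\int_0^1q\big(v(e^{-i\pi s}z)\big)\,ds=\frac2\pi\arccos(\re z)-1.
\]
In polar coordinates, this says that for almost every $r\in(0,1)$,
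\[
\int_t^{t+1}q\big(v(re^{-i\pi s})\big)\,ds=\frac2\pi\arccos(r\cos\pi t)-1
\]
for almost every $t$, and hence for every $t$ by continuity.

We differentiate this identity in $t$. Both $q$ and $v$ are odd, so the derivative of the left side is $-2q(v(re^{-i\pi t}))$ for almost every $t$. The derivative of the right side is
\[
\frac{2r\sin\pi t}{\sqrt{1-r^2\cos^2\pi t}}=-\frac2\pi\,v(re^{-i\pi t}).
\]
Thus $q(v(z))=v(z)/\pi$ for almost every $z$, that is, $q(S(0))=S(0)/\pi$ almost surely.

The formulas in the theorem now follow from \eqref{E:q}. By stationarity, and since $g(S(0))-g(S(1))$ has mean zero,
\begin{align*}
\E\Big[g(S(0))\sum_{x=\pm1}\sgn(S(0)-S(x))\Big]
&=\E\big[\big(g(S(0))-g(S(1))\big)\sgn(S(0)-S(1))\big]\\
&=2\,\E\big[g(S(0))\,q(S(0))\big].
\end{align*}
This proves \eqref{E:sign}. Next, take $g=\ind_{(v,\infty)}$ in \eqref{E:q}. The speed distribution has no atoms, so
\[
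\prob\big(S(0)>v>S(1)\big)=\int_v^\pi\frac y\pi\cdot\frac{dy}{\pi\sqrt{\pi^2-y^2}}=\frac{\sqrt{\pi^2-v^2}}{\pi^2}.
\]
The first equality in \eqref{E:level} holds because $S(0)$ and $S(1)$ have the same distribution. Integrating \eqref{E:level} over $v$ gives $\E|S(0)-S(1)|=\pi$.

Finally, $S(0)$ and $S(1)$ have the same sign with probability $1-2/\pi>0$, and on this event $|S(0)-S(1)|<\pi$. So this distance is not constant, and
\[
\E(S(0)-S(1))^2>\pi^2=2\Var S(0).
\]
This shows that the covariance is negative.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:tv}.]
Let $Y_k=|X_{k+1}(t)-X_k(t)|$. By \eqref{E:sine} and Lemma \ref{L:joint}, for every fixed $K$,
\[
\frac1K\sum_{x=0}^{K-1}Y_{I+x}-\sin(\pi t)\sqrt{1-X_I(0)^2}
\ \cvgd\
\sin(\pi t)\sqrt{1-u^2}\,\Big(\frac1{\pi K}\sum_{x=0}^{K-1}|S(x+1)-S(x)|-1\Big).
\]
Both sides are bounded. By Theorem \ref{T:speeds} and the ergodic theorem, the right side tends to zero in $L^1$ as $K\to\infty$. Averaging over $I$ shows that
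\[
\frac1n\sum_{k=1}^{n-1}Y_k\to\sin(\pi t)\,\E\sqrt{1-u^2}=\frac\pi4\sin\pi t\qquad\text{in }L^1.
\]
The corollary follows, since $|\sig(k+1,t)-\sig(k,t)|=(n+1)Y_k/2$.
\end{proof}

\end{document}
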